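\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ejem}[teo]{Example}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\N{\mathsf{N}}
\newcommand\Sys{\mathsf{Sys}}
\newcommand\K{\mathsf{K}}
\newcommand\D{\mathsf{D}}
\newcommand\AH{\mathit{AH}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand\pf{\noindent\textbf{Proof.} }
\newcommand\epf{\hfill$\square$\bigskip}

\begin{document}

\title{Amplitude cohomology as a complete invariant:\\ flows, hereditary rings and realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
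\maketitle

\begin{abstract}
Cibils, Solotar and Wisbauer proved that the dimensions of amplitude cohomology determine a left truncated $\N$-complex of vector spaces up to projective summands. We replace truncation by a necessary and sufficient condition. The $\N$-complexes with prescribed dimensions are parametrized by integer flows on the complete graph with $\N$ vertices, and uniqueness holds exactly when a certain oriented graph has no oriented cycle of length at least three. Next we work over an arbitrary ring $R$ and keep the natural maps between the cohomology modules. With no boundedness or finiteness assumption, amplitude cohomology is then a complete invariant up to quasi-isomorphism if and only if $R$ is hereditary. Finally, for $\N\ge3$, every system of modules with exact hexagons is an amplitude cohomology if and only if $R$ has global dimension at most two.
\end{abstract}

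\section{Introduction}

Fix an integer $\N\ge2$ and a ring $R$. This paper is about how much of an $\N$-complex of $R$-modules can be recovered from its amplitude cohomology; the definitions open Section~\ref{systems}.

Differentials satisfying $d^\N=0$ go back to W.~Mayer \cite{ma}, and their homological algebra is due to M.~Kapranov \cite{ka} and M.~Dubois-Violette \cite{du}. For each degree $i$ and each amplitude $a$ between $1$ and $\N-1$ there is a cohomology module $(\AH)^i_a=\Ker d^a/\Img d^{\N-a}$. Inclusions and the differential induce maps between these modules, which form the exact hexagons of \cite{duke,du}. Over a field, their dimensions are used in data analysis under the name of Mayer Betti numbers, see \cite{slw}.

C.~Cibils, A.~Solotar and R.~Wisbauer proved in \cite[Theorem 3.8]{csw} that these dimensions determine an $\N$-complex of finite dimensional vector spaces up to projective summands, provided that it vanishes in all sufficiently small degrees. They also gave two unbounded $3$-complexes which the dimensions do not distinguish. Our purpose is to find the exact range of validity of their theorem, first over a field and then over any ring.

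O.~Iyama, K.~Kato and J.~Miyachi \cite{ikm} have since constructed the derived category of $\N$-complexes. They showed that it is equivalent to the derived category of the triangular matrices of size $\N-1$ over $R$. For $\N\ge3$ this matrix ring is hereditary only when $R$ is semisimple. Hence the classical splitting of complexes over a hereditary ring does not classify, for instance, $3$-complexes of abelian groups.

We first treat vector spaces. Given any table of dimensions, we decide whether it occurs, and we parametrize all the $\N$-complexes which afford it by integer flows on the set $\ZZ/\N$ (Theorem~\ref{flows}). As a consequence, an $\N$-complex is determined by its table if and only if an explicit oriented graph on $\ZZ/\N$ has no oriented cycle of length at least three (Theorem~\ref{cycle}). In particular the truncation hypothesis of \cite{csw} can be replaced by the vanishing of amplitude cohomology in \emph{one single degree}. One step of the proof is an instance of the relation between dimensions of morphism spaces and Auslander--Reiten triangles studied by P.~Webb \cite{we}.

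Over a ring the cohomology modules alone are not enough, even for bounded complexes, so we keep the maps between them. We prove that the resulting invariant classifies arbitrary $\N$-complexes up to quasi-isomorphism if and only if $R$ is hereditary (Theorem~\ref{complete}). In this case there is a universal coefficient sequence, and $\N$-complexes of projective modules are classified up to projective summands, as in \cite{csw}. This applies to $\ZZ$ and to the cyclotomic rings $\ZZ[q]$ over which Kapranov's $q$-differentials are defined. We also prove, for $\N\ge3$, that exactness of the hexagons characterizes amplitude cohomologies if and only if $\gldim R\le2$ (Theorem~\ref{realization}).

The model for the ``if'' parts of these two results is the work of R.~Meyer and R.~Nest \cite{mn} on filtrated K-theory over a finite totally ordered space, where exact modules are shown to have projective dimension at most one. I.~Dell'Ambrogio, G.~Stevenson and J.~\v S\v tov\'\i\v cek \cite{dss} give a general framework for such theorems, and R.~Bentmann and R.~Meyer \cite{bm} treat dimension two. We use their way of passing from short resolutions to classification. The resolutions come from a formula for projective dimensions which holds over every ring (Theorem~\ref{pd}); in dimension zero it is akin to the projectivity criteria of H.~Holm and P.~J\o rgensen \cite{hj}.

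Related questions for Cartan--Eilenberg systems of filtered differential modules are studied by K.~Spendlove, R.~Vandervorst and S.~Castelo-Mourelle \cite{sv,va,cv}; in particular \cite{va} contains an exact triangle over $\ZZ/4$ which cannot be realized. Obstructions in $\Ext^3$ to realizing a long exact sequence are due to A.~Neeman \cite{ne}, see also \cite{st}, and they suggested our converse in Theorem~\ref{realization}. To our knowledge, neither the description by flows nor the two characterizations of rings by $\N$-complexes have appeared before.

\section{Amplitude systems}
\label{systems}

All modules are left modules, and ``hereditary'' and $\gldim$ refer to left modules. An $\N$-complex $M$ consists of modules $M^x$, $x\in\ZZ$, and maps $d:M^x\to M^{x+1}$ with $d^\N=0$. A \emph{block} is an $\N$-complex made of $\N$ consecutive copies of a module joined by identity maps. Direct sums of blocks on projective modules are projective $\N$-complexes.

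It is convenient to label a cohomology module by the source and the target of the map whose kernel is taken. Consider the strip
\[ \overline S=\{(x,y)\in\ZZ^2 : x\le y\le x+\N\} \]
with the product order, and its interior $S$, given by $x<y<x+\N$. For $(x,y)\in\overline S$ put
\[ \AH(M)(x,y)=\Ker(M^x\to M^y)\,/\,\Img(M^{y-\N}\to M^x), \]
where the maps are powers of $d$. This is $(\AH)^x_{y-x}(M)$ on $S$, and it is zero on the boundary of the strip. If $(x,y)\le(x',y')$, then $d^{x'-x}$ induces a map $\AH(M)(x,y)\to\AH(M)(x',y')$.

We call \emph{system}, or $\N$-system, a functor from the ordered set $\overline S$ to $R$-modules which vanishes on the boundary. Systems form an abelian category $\Sys$, and $\AH(M)$ is the \emph{amplitude system} of $M$. A system $F$ is \emph{exact} if for all $x\le y\le z\le x+\N$ the sequences
\begin{align}
F(x,y)\to F(x,z)&\to F(y,z), \label{E1}\\
F(x,z)\to F(y,z)&\to F(y,x+\N) \label{E2}
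\end{align}
are exact. For any system both composites are zero, since they factor through $F(y,y)$ and $F(x,x+\N)$ respectively. Replacing $(x,y,z)$ by $(y,z,x+\N)$ and iterating in both directions, we splice these sequences into a complex, the unrolled hexagon of $(x,y,z)$. Thus $F$ is exact when all its unrolled hexagons are acyclic. In particular, if two terms of a short exact sequence of systems are exact, so is the third.

The following is the hexagon lemma of \cite{duke,du}.

\begin{lema}\label{hexagon}
The system $\AH(M)$ is exact.
\end{lema}
\pf For (\ref{E1}), let $m\in M^x$ represent a class in the kernel, so that $d^{y-x}m=d^{y-z+\N}w$ with $w\in M^{z-\N}$. Then $m-d^{x-z+\N}w$ represents the same class and is killed by $d^{y-x}$. For (\ref{E2}), a class in the kernel is represented by $m=d^{y-x}w$ with $w\in M^x$, and $d^{z-x}w=d^{z-y}m=0$. \epf

To $p=(x,y)\in S$ we attach the rectangle
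\[ B_p=\{(x',y') : x\le x'<y\le y'<x+\N\}\subseteq S. \]
For a module $V$, let $P_p(V)$ be the system equal to $V$ on $B_p$, with identity maps, and zero elsewhere. Let $I_p(V)$ be the $\N$-complex with $V$ in degrees $x,\dots,y-1$, joined by identity maps. The module $M_i^l$ of \cite{csw} is $I_{(i,i+l+1)}(k)$.

\begin{lema}\label{free}
Let $F$ be a system and $p\in S$.
\begin{enumerate}
\item If $q\ge p$ and $q\notin B_p$, the map $F(p)\to F(q)$ is zero.
\item $\Hom_\Sys(P_p(V),F)=\Hom_R(V,F(p))$.
\item $\AH(I_p(V))=P_p(V)$, and blocks have zero amplitude cohomology.
\end{enumerate}
\end{lema}
\pf Write $p=(x,y)$ and $q=(x',y')$. In (1) we have $x'\ge y$ or $y'\ge x+\N$, so one of the boundary points $(y,y)$ and $(x,x+\N)$ lies between $p$ and $q$. Assertion (2) follows from (1).

For (3), we may assume $x\le x'<y$. The kernel defining $\AH(I_p(V))(q)$ is $V$ if $y'\ge y$ and zero otherwise. The image is zero if $y'-\N<x$ and $V$ otherwise. A block is the case $y=x+\N$ of this computation. \epf

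A system $\bigoplus_{p\in S}P_p(V_p)$ with all $V_p$ projective will be called \emph{free}. By the two lemmas, free systems are projective and exact, and every system is a quotient of a free one. Hence all projective systems are exact.

The \emph{top} of $F$ at $p=(x,y)\in S$ is
\[ T_pF=\Coker\big(F(x-1,y)\oplus F(x,y-1)\to F(x,y)\big). \]
The functor $T_p$ is right exact and commutes with direct sums. Moreover $T_pP_q(V)$ is $V$ for $p=q$ and zero otherwise. The next lemma is where both halves of the hexagon are needed.

\begin{lema}\label{top}
If $F$ is exact, there is a natural isomorphism
\[ T_pF\simeq\Img\big(F(x,y)\to F(y-1,x+\N-1)\big). \]
Consequently $T_p$ preserves short exact sequences of exact systems.
\end{lema}
\pf The images of $F(x-1,y)$ and $F(x,y-1)$ vanish in $F(y-1,x+\N-1)$ by Lemma~\ref{free}(1). Conversely, let $u\in F(x,y)$ vanish there. By (\ref{E2}) for the triple $(x-1,y-1,y)$, the image of $u$ in $F(y-1,y)$ comes from some $w\in F(x-1,y)$. Subtracting the image of $w$, we may assume that $u$ vanishes in $F(y-1,y)$. By (\ref{E1}) for $(x,y-1,y)$, it then comes from $F(x,y-1)$.

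The isomorphism shows that the right exact functor $T_p$ preserves monomorphisms between exact systems. \epf

\begin{teo}\label{pd}
Let $R$ be any ring and $F$ an exact system. If all the $T_pF$ are projective, then $F\simeq\bigoplus_pP_p(T_pF)$. In general
\[ \pd_\Sys F=\sup_{p\in S}\ \pd_R T_pF\ \le\ \gldim R. \]
\end{teo}
\pf Notice first that a system $G$ with zero tops is zero. Indeed, call $x+y$ the \emph{level} of $(x,y)$. Iterating the hypothesis, $G(q)$ is the sum of the images of the $G(p)$ with $p\le q$ lying $\N-1$ levels below $q$. These images are zero by Lemma~\ref{free}(1), since $B_p$ reaches only $\N-2$ levels above $p$.

If the $T_pF$ are projective, choose sections $T_pF\to F(p)$. They provide a morphism $\bigoplus_pP_p(T_pF)\to F$ which is bijective on tops. Its cokernel has zero tops, so it is surjective. Its kernel is then an exact system, and it has zero tops by Lemma~\ref{top}. This proves the first assertion. It follows that an exact system is projective if and only if its tops are, and that projective systems are free.

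Now let $g\ge1$ and take an exact sequence
\[ 0\to G\to P_{g-1}\to\dots\to P_0\to F\to0 \]
with free $P_j$. All the syzygies are exact systems, so the sequence stays exact after applying $T_p$. Therefore $G$ is projective if and only if $\pd_RT_pF\le g$ for every $p$. \epf

Finally we need to compare different values of $\N$. Let $\theta:\ZZ\to\ZZ$ be non-decreasing, with $\theta(x+m)=\theta(x)+m'$ for all $x$. An $m'$-complex $M$ gives an $m$-complex $\theta^*M$, with $M^{\theta(x)}$ in degree $x$ and powers of $d$ as differentials. An $m'$-system $F$ gives an $m$-system $(\theta^*F)(x,y)=F(\theta(x),\theta(y))$. The definitions show that $\AH(\theta^*M)=\theta^*\AH(M)$, and that $\theta^*$ preserves exact systems, bounded complexes and blocks.

For $2\le n\le\N$ put $\psi(jn+r)=j\N+r$, where $0\le r<n$, and put $\varphi(x)=\max\{u:\psi(u)\le x\}$. Both maps are of the above kind and $\varphi\psi$ is the identity. This proves the following

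\begin{lema}\label{change}
For $2\le n\le\N$ there are additive functors $\varphi^*$ from $n$-complexes and $n$-systems to $\N$-complexes and $\N$-systems, and $\psi^*$ in the opposite direction, with $\psi^*\varphi^*=\mathrm{id}$. They commute with $\AH$ and preserve exact systems, bounded complexes and blocks.
\end{lema}

\section{Amplitude cohomology and flows}
\label{field}

In this section $R=k$ is a field. Since $d^\N=0$, the usual construction of a Jordan basis works in any dimension and can be carried out with homogeneous vectors. Hence every $\N$-complex decomposes as
\[ M\simeq\Big(\bigoplus_{p\in S}I_p(V_p)\Big)\oplus(\text{a direct sum of blocks}), \]
see \cite[Proposition 2.2]{csw} for finite dimensional terms. We say that $M$ is \emph{reduced} if no non-zero block occurs, that is, if $M$ has no non-zero projective summand. The \emph{multiplicities} of $M$ are $n_M(p)=\dim V_p$. Lemma~\ref{free} gives $V_p\simeq T_p\AH(M)$, so Lemma~\ref{top} provides a formula for them.

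\begin{prop}\label{rank}
For any $\N$-complex of vector spaces, $n_M(i,i+a)$ is the rank of
\[ d^{a-1}:(\AH)^i_a(M)\longrightarrow(\AH)^{i+a-1}_{\N-a}(M). \]
In particular the system $\AH(M)$ determines $M$ up to projective summands.
\end{prop}

We now forget the maps and keep only the \emph{table} $h_M(p)=\dim\AH(M)(p)$. For the rest of the section tables are assumed to take finite values, which amounts to the finiteness of all multiplicities. By Lemma~\ref{free} we have $h_M=Hn_M$, where for any function $n:S\to\ZZ$ we put
\begin{equation}\label{H}
(Hn)(x,y)=\sum_{y-\N<u\le x<v\le y}n(u,v).
\end{equation}

Write $\bar x$ for the class of $x$ in $\ZZ/\N$. A \emph{flow} is a function $f:\ZZ/\N\times\ZZ/\N\to\ZZ$ such that
\[ f(s,t)=-f(t,s)\qquad\text{and}\qquad\sum_tf(s,t)=0\ \text{ for every } s. \]
It defines a function $\tilde f(x,y)=f(\bar x,\bar y)$ on $S$, which determines $f$.

\begin{lema}\label{kernel}
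The map $H:\ZZ^S\to\ZZ^S$ is surjective, and its kernel consists of the functions $\tilde f$ where $f$ is a flow.
\end{lema}
\pf In (\ref{H}), the term $n(x,y)$ is the only one of highest level. The term $n(y-\N+1,x+1)$ is the only one of lowest level, and it lies $\N-2$ levels below. Moreover $(x,y)\mapsto(y-\N+1,x+1)$ is a bijection of $S$. To solve $Hn=h$, put $n=0$ on the levels $1,\dots,\N-2$. The equations of levels $\N-1,\N,\dots$ successively define $n$ on these same levels. The equations of levels $\N-2,\N-3,\dots$ successively define it on the levels $0,-1,\dots$. This proves surjectivity.

Extend $h=Hn$ by zero to $\ZZ^2$, so that $h$ is the sum of the characteristic functions of the rectangles $B_p$ with coefficients $n(p)$. The mixed difference of the characteristic function of $B_{(u,v)}$ is supported at four points. It is $1$ at $(u,v)$ and at $(v,u+\N)$, and $-1$ at two points on the boundary of the strip. Hence for $(x,y)\in S$
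\[ h(x,y)-h(x-1,y)-h(x,y-1)+h(x-1,y-1)=n(x,y)+n(y-\N,x). \]
If $h=0$, then $n(x,y)=-n(y-\N,x)=n(x-\N,y-\N)$. Thus $n(x,y)=f(\bar x,\bar y)$ for an antisymmetric function $f$. Furthermore $0=h(x,x+\N-1)=\sum_tf(\bar x,t)$, so $f$ is a flow.

Conversely let $f$ be a flow. The indices $u$ and $v$ in (\ref{H}) run through representatives of a subset $U\subset\ZZ/\N$ and of its complement. Therefore
\[ (H\tilde f)(x,y)=\sum_{s\in U}\sum_{t}f(s,t)-\sum_{s,t\in U}f(s,t)=0. \]
\epf

The \emph{capacities} of a function $n:S\to\ZZ$ are defined, for $s\ne t$ in $\ZZ/\N$, by
\[ c(s,t)=\inf\{n(x,y):(x,y)\in S,\ \bar x=s,\ \bar y=t\}\in\ZZ\cup\{-\infty\}. \]
We will use A.~Hoffman's circulation theorem \cite{ho}. Suppose that each arrow of a finite oriented graph carries two integers $l\le l'$. The theorem states that there is an integer circulation between $l$ and $l'$ if and only if, for every set $U$ of vertices, the sum of $l$ over the arrows entering $U$ is at most the sum of $l'$ over the arrows leaving $U$.

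\begin{teo}\label{flows}
Let $h:S\to\ZZ_{\ge0}$ be any function. Let $n$ be an integer solution of $Hn=h$, and let $c$ denote its capacities.
\begin{enumerate}
\item The isomorphism classes of reduced $\N$-complexes with table $h$ are in bijection with the flows $f$ such that $f(s,t)\le c(s,t)$ for all $s\ne t$. The complex attached to $f$ has multiplicities $n-\tilde f$. There are finitely many such classes.
\item There is at least one class if and only if
\[ c(s,t)+c(t,s)\ge0\qquad\text{and}\qquad\sum_{s\in U,\ t\notin U}c(s,t)\ge0 \]
for all $s\ne t$ and all $U\subseteq\ZZ/\N$.
\end{enumerate}
\end{teo}
\pf Reduced $\N$-complexes with table $h$ correspond to the non-negative integer solutions of $Hn'=h$. By Lemma~\ref{kernel} the integer solutions are the $n-\tilde f$, and $n-\tilde f\ge0$ means exactly that $f\le c$. Such a flow satisfies
\[ -c(t,s)\le f(s,t)\le c(s,t), \]
and no capacity is $+\infty$. This proves (1), and it shows that the first inequalities in (2) are necessary.

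If these inequalities hold, all capacities are finite. Orient each edge of the complete graph on $\ZZ/\N$ arbitrarily, and give an arrow $s\to t$ the bounds $-c(t,s)\le c(s,t)$. The flows $f\le c$ are the integer circulations within these bounds. Hoffman's condition for $U$ is the second inequality in (2). \epf

Let $\Gamma(M)$ be the oriented graph with vertex set $\ZZ/\N$ which has an arrow $s\to t$ when $I_{(x,y)}(k)$ is a summand of $M$ for \emph{every} $(x,y)\in S$ with $\bar x=s$ and $\bar y=t$. Its arrows are the pairs where $n_M$ has positive capacity. An oriented cycle is understood to have pairwise distinct vertices.

\begin{teo}\label{cycle}
Let $M$ be an $\N$-complex of vector spaces with finite dimensional amplitude cohomology in each degree. Its table determines $M$ up to projective summands, among all $\N$-complexes, if and only if $\Gamma(M)$ has no oriented cycle of length at least three.
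\end{teo}
\pf Apply Theorem~\ref{flows} with $n=n_M$, so that $c\ge0$ and the zero flow corresponds to $M$. We must decide whether there is a non-zero flow $f\le c$.

An oriented cycle of length at least three never uses both an arrow and its reverse. Giving the value $1$ to its arrows, $-1$ to the reversed pairs and $0$ to all other pairs, we obtain such a flow.

Conversely, let $f\le c$ be a non-zero flow. The pairs with $f(s,t)>0$ are arrows of $\Gamma(M)$. If one of them enters a vertex, then one of them leaves it, because $\sum_tf(s,t)=0$. Hence some of them form an oriented cycle, whose length is at least three by antisymmetry. \epf

The theorem of Cibils, Solotar and Wisbauer is contained in the following consequence.

\begin{coro}
Suppose that there is one degree $i$ such that $(\AH)^i_a(M)=0$ for all $a$; this holds for instance if $M^i=0$. Then the table of $M$ determines $M$ up to projective summands.
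\end{coro}
\pf An oriented cycle of $\Gamma(M)$, repeated in both directions, lifts to an increasing sequence of integers $(x_j)_{j\in\ZZ}$ such that every $I_{(x_j,x_{j+1})}(k)$ is a summand of $M$. Choose $j$ with $x_j\le i<x_{j+1}$. Then $(i,x_{j+1})$ belongs to $B_{(x_j,x_{j+1})}$, so $\AH(M)(i,x_{j+1})\ne0$, a contradiction. \epf

\begin{ejem}
Let $\N=3$ and let $M$ be the direct sum of all the simple complexes. Then $c(s,s+1)=1$ and $c(s+1,s)=0$. The only flows $f\le c$ are zero and the unit flow around the triangle. Hence the two complexes of \cite[Example 3.6]{csw} are the only reduced ones with their table.

On the other hand, for any $\N$ take the sum of the $I_{(x,y)}(k)$ with $\{\bar x,\bar y\}=\{\bar0,\bar1\}$. It has non-zero cohomology in every degree. Nevertheless it is determined by its table, since its graph consists of one cycle of length two.
\end{ejem}

\section{Amplitude cohomology is complete over hereditary rings}
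\label{rings}

We return to an arbitrary ring. Here the maps of the amplitude system are needed even for bounded complexes.

\begin{ejem}
Let $R=\ZZ$ and $\N=3$. An inclusion $A\subseteq E$, placed in degrees $0$ and $1$, is a $3$-complex whose amplitude system is the sequence $0\to A\to E\to E/A\to0$. Take $E=\ZZ/8\oplus\ZZ/4\oplus\ZZ/2$ and
\[ A_1=\langle(4,0,0),(0,1,0)\rangle,\qquad A_2=\langle(2,0,0),(0,0,1)\rangle. \]
Both subgroups and both quotients are isomorphic to $\ZZ/4\oplus\ZZ/2$, so the cohomology groups agree. The systems are not isomorphic, since $A_2\cap2E$ is cyclic and $A_1\cap2E$ is not.
\end{ejem}

We recall from \cite{ikm} the facts that we use. With the degreewise split exact sequences, $\N$-complexes form a Frobenius category whose projective-injective objects are the summands of direct sums of blocks. Its stable category is the triangulated homotopy category $\K_\N(R)$, with suspension $\Sigma$. Each $M$ has a degreewise split embedding in a direct sum $J(M)$ of blocks on its terms, with cokernel $\Sigma M$. The cone of $f:M\to M'$ is the cokernel of $M\to M'\oplus J(M)$. The terms of cones and of $\Sigma^{\pm1}M$ are finite direct sums of terms of the complexes involved. Finally, the derived category $\D_\N(R)$ is the Verdier quotient of $\K_\N(R)$ by the \emph{acyclic} complexes, those with $\AH(M)=0$.

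The map $(x,y)\mapsto(y,x+\N)$ is an order automorphism of $\overline S$ preserving the boundary. So $F[1](x,y)=F(y,x+\N)$ defines an automorphism of $\Sys$. A short exact sequence $0\to M'\to M\to M''\to0$ gives a long exact sequence in amplitude cohomology \cite{du}, with connecting maps
\[ \AH(M'')(x,y)\to\AH(M')(y,x+\N). \]
These send the class of an element with lift $m\in M^x$ to the class of $d^{y-x}m$. They form a morphism of systems, because for $(x,y)\le(x',y')$ both composites give the class of $d^{y'-x}m$. Hence $\AH$ is a homological functor from $\K_\N(R)$ and from $\D_\N(R)$ to $\Sys$, and $\AH(\Sigma M)\simeq\AH(M)[1]$ naturally. A morphism of $\D_\N(R)$ is invertible if and only if its image under $\AH$ is invertible.

The functors of Lemma~\ref{change} preserve direct sums of blocks and quasi-isomorphisms. So they induce functors between $\D_n(R)$ and $\D_\N(R)$, still satisfying $\psi^*\varphi^*=\mathrm{id}$.

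We call \emph{standard} an $\N$-complex $Q=\bigoplus_pI_p(V_p)$ with all $V_p$ projective. By Theorem~\ref{pd}, the projective systems are, up to isomorphism, the amplitude systems of standard complexes.

\begin{lema}\label{standard}
If $Q$ is standard, then for every $M$
\[ \Hom_{\K_\N(R)}(Q,M)=\Hom_{\D_\N(R)}(Q,M)=\Hom_\Sys(\AH(Q),\AH(M)), \]
the last identification being given by $\AH$.
\end{lema}
\pf Let $p=(x,y)$. A morphism $I_p(V)\to M$ is a linear map $V\to\Ker(M^x\to M^y)$. It is zero in $\K_\N(R)$ if and only if it extends to the block on $V$ ending in degree $y-1$, that is, if and only if it lifts along $M^{y-\N}\to M^x$. For $V$ projective, the group of homotopy classes is therefore $\Hom_R(V,\AH(M)(p))$. Taking the product over $p$ and using Lemma~\ref{free}, we identify the first group with the third. In particular there are no non-zero morphisms in $\K_\N(R)$ from $Q$ to an acyclic complex. So morphisms starting at $Q$ are unchanged in the Verdier quotient. \epf

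The passage from a resolution of length one to a universal coefficient sequence is classical, see \cite{mn,dss}. In our setting it takes the following form.

\begin{prop}\label{uct}
Let $R$ be any ring, and let $M$ and $M'$ be $\N$-complexes with amplitude systems $F$ and $F'$. Assume that $\pd_RT_pF\le1$ for every $p$. Then there is an exact sequence
\[ 0\to\Ext^1_\Sys(F,F'[-1])\to\Hom_{\D_\N(R)}(M,M')\xrightarrow{\ \AH\ }\Hom_\Sys(F,F')\to0. \]
\end{prop}
\pf By Lemma~\ref{standard} there is a morphism $Q_0\to M$, with $Q_0$ standard, which is surjective on amplitude systems. Complete it to a triangle
\begin{equation}\label{triangle}
L\to Q_0\to M\to\Sigma L
\end{equation}
in $\K_\N(R)$. Then $0\to\AH(L)\to\AH(Q_0)\to F\to0$ is exact. By Theorem~\ref{pd} the system $\AH(L)$ is projective, so Lemma~\ref{standard} gives a quasi-isomorphism $Q_1\to L$ with $Q_1$ standard.

Put $P_j=\AH(Q_j)$ and apply $\Hom_{\D_\N(R)}(-,M')$ to the triangle. By Lemma~\ref{standard}, the group $\Hom_{\D_\N(R)}(M,M')$ is an extension of the kernel of
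\[ \Hom_\Sys(P_0,F')\to\Hom_\Sys(P_1,F') \]
by the cokernel of
\[ \Hom_\Sys(P_0,F'[-1])\to\Hom_\Sys(P_1,F'[-1]). \]
Since $0\to P_1\to P_0\to F\to0$ is a projective resolution, these are the stated groups. \epf

\begin{teo}\label{complete}
Let $R$ be a ring and $\N\ge2$. The following are equivalent.
\begin{enumerate}
\item $R$ is hereditary.
\item Every morphism $\AH(M)\to\AH(M')$ is induced by a morphism of $\D_\N(R)$.
\item Any two $\N$-complexes with isomorphic amplitude systems are isomorphic in $\D_\N(R)$.
\item The same holds for bounded $\N$-complexes.
\end{enumerate}
\end{teo}
\pf Proposition~\ref{uct} shows that (1) implies (2). Any lift of an isomorphism of systems is an isomorphism, so (2) implies (3), which implies (4).

Assume (4). Let $E$ be a module, and let $C$ be the ordinary complex $V_1\to V_0$, in degrees $-1$ and $0$, given by a projective presentation of $E$. Let $C'$ be the cohomology of $C$, with zero differential. A $2$-system is just a graded module, so $\AH(C)\simeq\AH(C')$. By Lemma~\ref{change} with $n=2$, the bounded $\N$-complexes $\varphi^*C$ and $\varphi^*C'$ have isomorphic amplitude systems. Hence they are isomorphic in $\D_\N(R)$.

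Applying $\psi^*$ we get $C\simeq C'$ in the ordinary derived category $\D(R)$, so $E$ is a direct summand of $C$ there. For every module $X$, the group $\Ext^2_R(E,X)$ is then a summand of $\Hom_{\D(R)}(C,X[2])$. The latter is zero, because $C$ consists of projective modules in degrees $-1$ and $0$. Thus $\pd_RE\le1$. \epf

To obtain a statement about actual isomorphisms we need the hereditary form of the acyclicity theorem of \cite{ka,csw}.

\begin{lema}\label{acyclic}
Over a hereditary ring, an acyclic $\N$-complex $A$ of projective modules is a direct sum of blocks on projective modules.
\end{lema}
\pf Put $C_i=A^i/dA^{i-1}$. By acyclicity $d^{\N-1}$ embeds $C_i$ in $A^{i+\N-1}$, so $C_i$ is projective. Let $J$ be the direct sum of the blocks on $C_i$ starting in degree $i$. Sections $C_i\to A^i$ define a morphism $J\to A$. It is surjective modulo $dA$, hence surjective since $d$ is nilpotent. It is injective on $\Ker d$, which consists of the last terms of the blocks. A non-zero subcomplex of $J$ meets $\Ker d$, so the morphism is injective. \epf

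\begin{coro}\label{summands}
Let $R$ be hereditary, and let $M$ and $M'$ be arbitrary $\N$-complexes of projective modules. Then $\AH(M)\simeq\AH(M')$ if and only if $M\oplus P\simeq M'\oplus P'$ for some projective $\N$-complexes $P$ and $P'$.
\end{coro}
\pf Projective $\N$-complexes are acyclic, which gives one implication. For the other, notice that in (\ref{triangle}) we may take $L$ with projective terms. By Lemma~\ref{acyclic} the cone of $Q_1\to L$ is zero in $\K_\N(R)$. So $Q_1\to Q_0\to M\to\Sigma Q_1$ is already a triangle in $\K_\N(R)$. Lemma~\ref{standard} and the five lemma give $\Hom_{\K_\N(R)}(M,M')=\Hom_{\D_\N(R)}(M,M')$.

By Theorem~\ref{complete} there is thus a quasi-isomorphism of $\N$-complexes $f:M\to M'$. Its cone $P$ is projective by Lemma~\ref{acyclic}. Hence the sequence $0\to M\to M'\oplus J(M)\to P\to0$ splits, and we take $P'=J(M)$. \epf

\section{Realization and global dimension}

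A system is \emph{realizable} if it is isomorphic to $\AH(M)$ for some $M$. By Lemma~\ref{hexagon} such a system is exact. For $\N=2$ every system is realizable, using zero differentials. In general we combine Theorem~\ref{pd} with the lifting argument of \cite[Section 2]{bm}.

\begin{prop}\label{lift}
Over any ring, an exact system $F$ with $\pd_RT_pF\le2$ for all $p$ is realizable.
\end{prop}
\pf If a morphism $L\to Q$ in $\D_\N(R)$ is injective on amplitude systems, then its cone realizes the cokernel. By Theorem~\ref{pd} there is a resolution $0\to P_2\to P_1\to P_0\to F\to0$ with $P_j=\AH(Q_j)$ and $Q_j$ standard. Lift $P_2\to P_1$ by Lemma~\ref{standard}, and let $L$ be the cone of the lift. Then $\AH(L)$ is the kernel of $P_0\to F$. It has projective dimension at most one, and so do its tops. By Proposition~\ref{uct} its inclusion in $P_0$ lifts to a morphism $L\to Q_0$, whose cone realizes $F$. \epf

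\begin{teo}\label{realization}
Let $R$ be a ring and $\N\ge3$. Every exact $\N$-system is realizable if and only if $\gldim R\le2$.
\end{teo}
\pf One implication is Proposition~\ref{lift}. Conversely, assume that exact $\N$-systems are realizable. If $G$ is an exact $3$-system, Lemma~\ref{change} shows that $\varphi^*G$ is exact, and that $\psi^*$ takes a realization of $\varphi^*G$ to a realization of $G$. So we may assume $\N=3$.

In this case $S$ has exactly one point on each level, and a system is an ordinary complex indexed by the level. The triples $(x,x+1,x+2)$ express the acyclicity of this complex. For all other triples, (\ref{E1}) and (\ref{E2}) are automatically exact. So exact $3$-systems are just acyclic complexes.

Let $E$ be a module and choose an exact sequence
\[ 0\to A\to V_2\to V_1\xrightarrow{\ \partial\ }V_0\to E\to0 \]
with projective $V_j$. Place it on the levels $0,\dots,4$, and let $M$ realize it. We may identify
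\begin{align*}
V_2&=\Ker(M^0\to M^1)/d^2M^{-2},\\
V_1&=\Ker(M^0\to M^2)/dM^{-1},\\
V_0&=\Ker(M^1\to M^2)/d^2M^{-1},
\end{align*}
where $V_2\to V_1$ is induced by the inclusion and $\partial$ by $d$.

Choose linear maps $s_1:V_1\to M^0$ and $s_0:V_0\to M^1$ which select representatives. The map $ds_1-s_0\partial$ takes values in $d^2M^{-1}$. As $V_1$ is projective, it equals $d^2t$ for a linear map $t:V_1\to M^{-1}$. For $z\in\Ker\partial$ we get
\[ d(s_1z-dtz)=s_0\partial z=0. \]
So $s_1z-dtz$ has a class in $V_2$, which depends linearly on $z$ and maps to $z$ in $V_1$. Hence the surjection $V_2\to\Ker\partial$ splits. Then $\Ker\partial$ is projective and $\pd_RE\le2$. \epf

Together with Theorem~\ref{complete}, this gives the classification.

\begin{coro}
Let $\N\ge2$. Amplitude cohomology induces a bijection from the isomorphism classes of $\D_\N(R)$ to the isomorphism classes of exact systems if and only if $R$ is hereditary.
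\end{coro}

Every finite value of the global dimension can be detected in a similar way. Call a morphism of $\D_\N(R)$ a \emph{ghost} if it induces zero on amplitude cohomology. The next result follows from Theorem~\ref{pd} by the ghost lemma argument of J.~D.~Christensen \cite{ch}. Notice that the bound does not depend on $\N$.

\begin{teo}
Let $g\ge0$ and $\N\ge2$. Every composite of $g+1$ ghosts in $\D_\N(R)$ is zero if and only if $\gldim R\le g$.
\end{teo}
\pf We show by induction on $g$ that if $\pd_\Sys\AH(M)\le g$, then any composite $f_{g+1}\cdots f_1$ of ghosts starting at $M$ is zero. For $g=0$ the complex $M$ is isomorphic to a standard one, and Lemma~\ref{standard} applies. For $g>0$ form the triangle (\ref{triangle}). The ghost $f_1$ vanishes on $Q_0$, so it factors through a morphism $u$ starting at $\Sigma L$. Since $\pd_\Sys\AH(\Sigma L)\le g-1$, the composite of the $g$ ghosts $f_2u,f_3,\dots,f_{g+1}$ is zero. By Theorem~\ref{pd}, this proves one implication.

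If $\gldim R>g$, take a non-zero class in some $\Ext^{g+1}_R(E,X)$. It is the Yoneda product of $g+1$ classes of degree one, hence a composite of $g+1$ ghosts in $\D(R)$. The functor $\varphi^*:\D(R)\to\D_\N(R)$ preserves ghosts, and it is faithful because $\psi^*\varphi^*=\mathrm{id}$. So we obtain a non-zero composite of $g+1$ ghosts in $\D_\N(R)$. \epf

\end{document}
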